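\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\fqt}{\mathbb{F}_{q^t}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of the bound for L-$q^t$-partially scattered polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Zini and Zullo proved an inequality for the parameters of a non-monomial L-$q^t$-partially scattered polynomial, and used it to classify the exceptional ones of index at most $1$. Their proof needs an absolutely irreducible rational component of a certain plane curve, whose existence had been obtained through a long analysis of the singular points. In this paper we find such a component by computing at a single place. The ramification there forces one component to carry more than half of the degree of a projection, and the Frobenius map must fix that component. We obtain the same inequality under a weaker hypothesis: it holds for every normalized non-monomial L-$q^t$-partially scattered polynomial whose $q$-degree is not twice its index.
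\end{abstract}

\section{Introduction}

Fix a prime power $q$, a positive integer $n$, a divisor $t$ of $n$, and $\ell\in\{0,\ldots,n-1\}$. Let $f(x)=\sum_{j=0}^k a_jx^{q^j}\in\fqn[x]$ have $q$-degree $k<n$. Following \cite{LZ,BZZ}, we call $f(x)$ \emph{L-$q^t$-partially scattered of index $\ell$} if all $y,z\in\fqn^*$ satisfy
\begin{equation}\label{eq:condL}
\frac{f(y)}{y^{q^\ell}}=\frac{f(z)}{z^{q^\ell}}\ \Longrightarrow\ \frac{y}{z}\in\fqt .
\end{equation}
It is \emph{exceptional} if, with $t$ and $\ell$ fixed, \eqref{eq:condL} holds on $\F_{q^{nm}}^*$ for infinitely many $m$. For $t=1$ these are the \emph{scattered} polynomials of Sheekey \cite{Sheekey}, which give rise to MRD codes, and the \emph{exceptional scattered} polynomials of Bartoli and Zhou \cite{BZ}. The known exceptional scattered polynomials are monomials and the Lunardon--Polverino (LP) binomials \cite{LP,Sheekey}; the latter have $k=2\ell$.

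The main result of Bartoli, Zini and Zullo on Condition \eqref{eq:condL} is an inequality between $q,n,k,\ell,t$; see \cite[Theorem 4.3]{BZZ}. It rules out exceptionality for all non-monomials of index $0$, for those of index $1$ with $k\geq3$, and for some families of larger index. The inequality follows from the Hasse--Weil bound once a curve $\cC$ attached to $f(x)$ is known to have a suitable absolutely irreducible component over $\fqn$. This is the difficult step, and \cite{BZZ} takes it from \cite{BZ,BM}. There, the branches at the singular points of $\cC$ are studied through chains of quadratic transformations, the intersection numbers of two hypothetical components are estimated, and the total is compared with B\'ezout's theorem. Different indices and shapes of $f(x)$ need different arguments.

A second method, due to Ferraguti and Micheli \cite{FM}, applies the classification of transitive linear groups to the Galois group of $f(x)-sx^{q^\ell}$; see also \cite{Muller} for this group in index $0$. In this way Bartoli, Giulietti and Zini \cite{BGZ} classified the exceptional scattered polynomials with $\max\{k,\ell\}$ odd. They also reached the condition $k=2\ell$ for exceptional scattered non-monomials, except when the group is of type $G_2$ or $q^{\max\{k,\ell\}}$ lies in a finite list.

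In this paper we prove the inequality of \cite{BZZ} for all $k\neq2\ell$, with no study of intersection numbers and no group theory. Apart from basic facts on valuations, the only result we quote is the Hasse--Weil bound. The idea is that the projection of $\cC$ from the origin has degree less than $q^k$, while for $k>2\ell$ it has a place with ramification index at least $q^k/2$. The component containing that place is too large to have a conjugate.

Several ingredients come from earlier work. The curve and the substitution $Y=TX$ are in \cite{BZ}, as is the standard fact that conjugate factors have equal degree. Our place is centered at one of the points at infinity examined by Bartoli and Montanucci \cite[Section 3]{BM}, who show by quadratic transformations that it carries a single branch when $f(x)$ has certain shapes. This is the closest predecessor of Lemma \ref{lemma:root}. The use of the adjoint goes back to \cite{LZ}, and the final count of points is the one in \cite{BZZ}. What we add is the direct estimate of the ramification index, and the observation that this estimate alone yields the component.

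Section \ref{sec:prelim} fixes the notation and reduces $k<2\ell$ to $k>2\ell$. The component is constructed in Section \ref{sec:component}. In Section \ref{sec:exceptional} we prove the inequality (Theorem \ref{th:main}) and its consequences for exceptional polynomials. Section \ref{sec:open} lists two open problems.

\section{Preliminaries}\label{sec:prelim}

Let $\K$ be an algebraic closure of $\fq$. As in \cite{BZ,BZZ}, we say that $f(x)$ is \emph{$\ell$-normalized} if
\[
k<n,\qquad a_k=1,\qquad a_\ell=0,\qquad\text{and}\qquad a_0\neq0\ \text{ when }\ell>0 .
\]
(In \cite[Remark 4.1]{BZZ} the third condition is misprinted as $a_t=0$.) For an $\ell$-normalized polynomial, Condition \eqref{eq:condL} always refers to the index $\ell$. We put $v=\min\{j\colon a_j\neq0\}$ and
\begin{equation}\label{eq:param}
d=q^k+q^\ell-q-1,\qquad
\varepsilon=\begin{cases}2(q^{k-v}-1)&\text{if }\ell=0,\\ 0&\text{if }\ell>0.\end{cases}
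\end{equation}

The polynomial $R(X,Y)=X^{q^\ell}f(Y)-Y^{q^\ell}f(X)$ has degree $q^k+q^\ell$ and vanishes on the $q+1$ lines through the origin defined over $\fq$. Hence
\[
F(X,Y)=\frac{R(X,Y)}{X^qY-XY^q}
\]
is a symmetric polynomial of degree $d$ over $\fqn$. We denote by $\cC$ the projective plane curve with affine equation $F(X,Y)=0$. Setting $Y=TX$ gives $R(X,TX)=X^{q^\ell}H(X,T)$, where
\begin{equation}\label{eq:H}
H(X,T)=f(TX)-T^{q^\ell}f(X)=\sum_{j=0}^k a_j\bigl(T^{q^j}-T^{q^\ell}\bigr)X^{q^j}.
\end{equation}

We use the Hasse--Weil bound in the following form, which allows singular points.

\begin{theorem}\cite{AP}\label{th:HW}
An absolutely irreducible projective plane curve of degree $\delta$ defined over $\fqn$ has at least $q^n+1-(\delta-1)(\delta-2)\sqrt{q^n}$ points over $\fqn$.
\end{theorem}

The next lemma is a version with indices of \cite[Proposition 2.20]{LZ}. It is needed only when $k<2\ell$.

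\begin{lemma}\label{lemma:adjoint}
Let $f(x)$ be a non-monomial $\ell$-normalized L-$q^t$-partially scattered polynomial with $k<2\ell$. Put $k'=\max\{k,\ell\}$ and $\ell'=k'-\ell$. Then $k'>2\ell'$, and there is a non-monomial $\ell'$-normalized L-$q^t$-partially scattered polynomial over $\fqn$ whose highest and lowest terms have $q$-degrees $k'$ and $k'-k$.
\end{lemma}

\begin{proof}
The inequality $k'>2\ell'$ is a restatement of $k'<2\ell$. Condition \eqref{eq:condL} says that the $\fq$-linear map $y\mapsto H(y,\lambda)$ is bijective on $\fqn$ for each $\lambda\in\fqn\setminus\fqt$. With respect to the trace form, the adjoint of $y\mapsto\sum b_jy^{q^j}$ is $z\mapsto\sum(b_jz)^{q^{-j}}$, and the two maps have the same rank. So for these $\lambda$ the map
\[
z\mapsto\sum_{j=0}^k a_j^{q^{-j}}\bigl(\lambda-\lambda^{q^{\ell-j}}\bigr)z^{q^{-j}}
\]
is bijective. For $z=y^{q^{k'}}$ and $\lambda=\mu^{q^{\ell'}}$ the sum equals $\mu^{q^{\ell'}}g(y)-g(\mu y)$, where $g(x)=\sum_{j=0}^k a_j^{q^{-j}}x^{q^{k'-j}}$. Thus $g(x)$ is L-$q^t$-partially scattered of index $\ell'$. Its leading coefficient is $a_0\neq0$, and it has no term in $x^{q^{\ell'}}$ because $a_\ell=0$. If $\ell'>0$, then $k'=k$ and its coefficient of $x$ is $1$. Therefore $g(x)/a_0$ is the required polynomial.
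\end{proof}

\section{An absolutely irreducible component}\label{sec:component}

In this section $f(x)$ is any non-monomial $\ell$-normalized polynomial with $k>2\ell$. We regard $H$ as a polynomial in $X$, of degree $q^k$, over the rational function field $\K(T)$.

\begin{lemma}\label{lemma:root}
The polynomial $H$ has a nonzero root $u$ with $[\K(T,u):\K(T)]\geq q^k/2$.
\end{lemma}

\begin{proof}
Choose $\xi$ with $\fq(\xi)=\F_{q^{k-\ell}}$, and put $\pi=T-\xi$ and $c_j=\xi^{q^j}-\xi^{q^\ell}$. Then
\begin{equation}\label{eq:Hpi}
H=\sum_{j=0}^k a_j\bigl(c_j+\pi^{q^j}-\pi^{q^\ell}\bigr)X^{q^j}.
\end{equation}
We have $c_j=0$ exactly when $k-\ell$ divides $j-\ell$. As $k-\ell>\ell$, this happens only for $j=\ell$ and $j=k$. Recall that $a_\ell=0$. So, at $\pi=0$, the leading coefficient of $H$ vanishes to order $q^\ell$, and all the other nonzero coefficients are units. Let $h$ be the largest $j<k$ with $a_j\neq0$; it exists because $f(x)$ is not a monomial.

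Fix a place over $\pi=0$ in the splitting field of $H$. After dividing $H$ by its leading coefficient, the coefficient of $X^{q^h}$ has a pole at this place. Hence so does some root $u$ of $H$. Restrict the place to $E=\K(T,u)$, and let $w\colon E^*\to\mathbb{Z}$ be its normalized valuation and $\cO$ its valuation ring. Put $e=w(\pi)>0$ and $r=-w(u)>0$. In the equation $H(u,T)=0$, the leading term has valuation $q^\ell e-q^kr$, and the sum of the other terms has valuation $-q^hr$. Therefore
\begin{equation}\label{eq:slope}
q^\ell e=(q^k-q^h)\,r .
\end{equation}

We claim that $q^\ell$ divides $r$. This is clear for $\ell=0$, so let $\ell>0$. Since $q^k-q^h\geq q^{k-1}\geq q^\ell$, Equation \eqref{eq:slope} gives $e\geq r$, that is, $\pi u\in\cO$. The set
\[
A=\{\alpha+\beta^{q^\ell}\colon \alpha\in\cO,\ \beta\in E\}
\]
is a $\K$-subspace of $E$ closed under $q$-th powers. Evaluate \eqref{eq:Hpi} at $X=u$. The terms with $j>\ell$ are $q^\ell$-th powers in $E$. For $j<\ell$ we have $(\pi^{q^j}-\pi^{q^\ell})u^{q^j}\in(\pi u)^{q^j}\cO\subseteq\cO$. It follows that
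\[
\sum_{j<\ell}a_jc_j\,u^{q^j}\in A,\qquad\text{with }a_0c_0\neq0 .
\]
Raising this sum to the power $q^i$ shows that $u^{q^i}\in A$ as soon as $u^{q^j}\in A$ for all $j>i$. Since $u^{q^j}\in A$ for all $j\geq\ell$, descending induction gives $u\in A$. Write $u=\alpha+\beta^{q^\ell}$ with $\alpha\in\cO$. As $w(u)<0$, we get $w(u)=q^\ell w(\beta)$, which proves the claim.

Now $r\geq q^\ell$, so \eqref{eq:slope} gives $e\geq q^k-q^h\geq q^k/2$. The ramification index $e$ is at most $[E:\K(T)]$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:component}
The curve $\cC$ has an absolutely irreducible component $\cX$ which is defined over $\fqn$ and is not a line through the origin.
\end{proposition}

\begin{proof}
Take $u$ as in Lemma \ref{lemma:root}, with minimal polynomial $G\in\K(T)[X]$. We have $R(u,Tu)=0$, while $X^qY-XY^q$ takes the nonzero value $u^{q+1}(T-T^q)$ at $(u,Tu)$. So some irreducible factor $B\in\K[X,Y]$ of $F$ vanishes at $(u,Tu)$, and $G$ divides $B(X,TX)$. The curve $\cX\colon B=0$ is not a line through the origin, because $u\neq0$ and $T\notin\K$.

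Scale $B$ so that one of its coefficients is $1$. Let $\sigma$ act as $c\mapsto c^{q^n}$ on $\K$ and fix $X,Y,T$. Suppose that $B^\sigma\neq B$. Then $B$ and $B^\sigma$ are non-proportional irreducible factors of $R$, so $BB^\sigma$ divides $R$. Hence $GG^\sigma$ divides $R(X,TX)=X^{q^\ell}H$ in $\K(T)[X]$. As $G(0)\neq0$, the product $GG^\sigma$ divides $H/X$. This is impossible, since
\[
\deg GG^\sigma\geq q^k>q^k-1=\deg_X(H/X).
\]
Thus $B^\sigma=B$, that is, $B\in\fqn[X,Y]$.
\end{proof}

\section{Exceptional L-\texorpdfstring{$q^t$}{qt}-partially scattered polynomials}\label{sec:exceptional}

It remains to count the rational points of $\cX$.

\begin{theorem}\label{th:main}
Let $f(x)\in\fqn[x]$ be a non-monomial $\ell$-normalized L-$q^t$-partially scattered polynomial of $q$-degree $k\neq2\ell$. If $\ell=0$, then
\[
q^n-(q^k-q-1)(q^k-q-2)\sqrt{q^n}-q^t(q^k-q)-2(q^{k-v}-1)\leq0 .
\]
If $\ell>0$, then
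\[
q^n-(q^k+q^\ell-q-2)(q^k+q^\ell-q-3)\sqrt{q^n}-q^t(q^k+q^\ell-q-1)\leq0 .
\]
\end{theorem}

\begin{proof}
In the notation of \eqref{eq:param}, both inequalities read
\begin{equation}\label{eq:main}
q^n\leq(d-1)(d-2)\sqrt{q^n}+q^td+\varepsilon .
\end{equation}

Assume first that $k>2\ell$, and let $\cX$ be as in Proposition \ref{prop:component}. Its degree is at most $d$. By \eqref{eq:condL}, an $\fqn$-rational point of $\cX$ off the two axes lies on the line at infinity or on a line $Y=\lambda X$ with $\lambda\in\fqt^*$. None of these $q^t$ lines is $\cX$, so together they contain at most $q^td$ points of $\cX$.

On the axes, we have $F(X,0)=a_0X^{q^\ell-q}$ if $\ell>0$, and $F(X,0)=-f(X)/X^q$ if $\ell=0$. The first polynomial has no nonzero root. The second has at most $q^{k-v}-1$, because $f(X)$ is the $q^v$-th power of a polynomial of degree $q^{k-v}$ vanishing at $0$. Since $F$ is symmetric, the axes contain at most $\varepsilon+1$ affine points of $\cX$, the origin included. Theorem \ref{th:HW} now gives
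\[
q^n+1-(d-1)(d-2)\sqrt{q^n}\leq q^td+\varepsilon+1,
\]
which is \eqref{eq:main}.

If $k<2\ell$, apply the case just proved to the polynomial of Lemma \ref{lemma:adjoint}, with parameters $d',\varepsilon'$. For $k>\ell$ we have $0<\ell'<\ell$, so $d'<d$ and $\varepsilon'=0$. For $k<\ell$ we have $\ell'=0$, $d'=d-(q^k-1)$ and $\varepsilon'=2(q^k-1)$. In both cases $2\leq d'\leq d$ and $q^td'+\varepsilon'\leq q^td$, and \eqref{eq:main} follows.
\end{proof}

\begin{remark}
{\rm In \cite[Theorem 4.3]{BZZ} the same inequalities are stated in three cases:
\begin{itemize}
\item $\ell=0$;
\item $\ell=1$ and $k\geq3$;
\item $\ell\geq2$, $f(x)$ has one of two prescribed shapes, and either $\ell\mid k$ and $k\geq3\ell$, or $\ell\nmid k$ and $k\geq2\ell-1$.
\end{itemize}
Each case implies $k\neq2\ell$, so Theorem \ref{th:main} contains that result in full. The hypothesis $k\neq2\ell$ cannot be removed, because the LP binomials are exceptional scattered.}
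\end{remark}

The next corollary contains \cite[Corollary 4.4]{BZZ}. Indeed, the bound given there is $n\leq\max\{4k,4\ell,k+t,\ell+t\}$, which is trivial for $t=n$.

\begin{corollary}\label{cor:bound}
Let $f(x)$ be as in Theorem \ref{th:main}. If $t<n$, then $n\leq4\max\{k,\ell\}$. Moreover, for any $t$, the polynomial $f(x)$ is not exceptional L-$q^t$-partially scattered.
\end{corollary}

\begin{proof}
Let $t<n$, so that $t\leq n/2$. By Lemma \ref{lemma:adjoint} we may assume $k>2\ell$. Since $\varepsilon\leq d$ and $d\geq2$, Inequality \eqref{eq:main} gives
\[
\sqrt{q^n}\leq(d-1)(d-2)+2d\leq d^2 .
\]
If $\ell\leq1$, then $d<q^k$. If $\ell\geq2$, then $k-\ell\geq3$ and $d<\frac98q^k$. In either case $q^n\leq d^4<2q^{4k}$, whence $n\leq4k$.

Finally, if \eqref{eq:condL} holds over $\F_{q^{nm}}$ with $m\geq2$, then $t<nm$, and the first part gives $nm\leq4\max\{k,\ell\}$. Only finitely many $m$ satisfy this.
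\end{proof}

We deduce the classification in small index of \cite[Corollary 4.5]{BZZ}, together with a restriction valid in every index.

\begin{corollary}\label{cor:class}
An $\ell$-normalized exceptional L-$q^t$-partially scattered polynomial $f(x)\in\fqn[x]$ is a monomial or has $q$-degree $2\ell$. In particular:
\begin{itemize}
\item for $\ell=0$, we have $f(x)=x^{q^s}$ with $\gcd(s,n)\mid t$;
\item for $\ell=1$, we have $f(x)=x$ or $f(x)=\delta x+x^{q^2}$ with $\delta\in\fqn^*$.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion follows from Corollary \ref{cor:bound}, and the normalization then gives the listed shapes. If $\ell=0$ and $f(x)=x^{q^s}$, then $f(y)/y=1$ for all $y\in\F_{q^{\gcd(s,n)}}^*$, so \eqref{eq:condL} forces $\gcd(s,n)\mid t$.
\end{proof}

The monomial $x$ of index $1$ is left out of the list in \cite{BZZ}, but it appears in \cite{BZ}. For $t=1$, Corollary \ref{cor:class} also shows that a normalized exceptional scattered polynomial with $\max\{k,\ell\}$ odd is a monomial. This recovers the main theorem of \cite{BGZ} without the classification of transitive linear groups.

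\section{Open problems}\label{sec:open}

Two questions are not answered by the argument above.

\begin{itemize}
\item The case $k=2\ell$ is excluded both from \cite[Theorem 4.3]{BZZ} and from Theorem \ref{th:main}. In that case $c_0=0$ in the proof of Lemma \ref{lemma:root}, and the divisibility argument fails. Must a normalized exceptional L-$q^t$-partially scattered polynomial with $k=2\ell$ be a binomial?
\item Theorem \ref{th:HW} takes no account of the singular points of $\cX$. How much can Theorem \ref{th:main} be improved by using the genus of $\cX$?
\end{itemize}

\end{document}
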